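\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\ZZ{{\mathbb Z}}
\def\g{{\mathfrak g}}
\def\h{{\mathfrak h}}
\def\cF{{\mathcal F}}
\def\cO{{\mathcal O}}
\def\ev{{\rm ev}}
\def\odd{{\rm odd}}
\def\Po{{\rm P}}
\def\too{\longrightarrow}
\def\Tor{\operatorname{Tor}}
\def\Ext{\operatorname{Ext}}
\def\ld{\operatorname{ld}}
\def\lin{\operatorname{lin}}
\def\reg{\operatorname{reg}}
\def\Sym{\operatorname{Sym}}
\def\Ker{\operatorname{Ker}}
\def\rank{\operatorname{rank}}
\def\chara{\operatorname{char}}
\def\pd{\operatorname{proj.dim}}

\title[Linearity Defect and Coherence]
{Linearity Defect and Coherence \\ over a Commutative Koszul Algebra}
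\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A commutative Koszul algebra $A$ over a field $K$ is {\it absolutely Koszul} if its finitely generated graded modules all have finite linearity defect. Herzog and Iyengar showed that this holds for Golod images of complete intersections, and Yanagawa showed that it makes the Koszul dual $A^!$ graded coherent. We prove the following.
\begin{itemize}
\item If $\chara K>0$, then $A$ is absolutely Koszul if and only if it is generalized Golod, that is, its homotopy Lie algebra is free in large degrees.
\item Over any field, $A$ is absolutely Koszul if and only if $A^!$ is graded coherent, and $A$ is generalized Golod if and only if $A^!\otimes_K D$ is graded coherent for all division $K$-algebras $D$.
\item Over any field, some absolutely Koszul algebras are not Golod images of complete intersections. This settles a problem of Conca, Iyengar, Nguyen and R\"omer.
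\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}
Let $A=\bigoplus_{i\ge0}A_i$ be a commutative Koszul algebra over a field $K=A_0$, and $A^!=\Ext_A^\bullet(K,K)$ its Koszul dual. Take a finitely generated graded $A$-module $M$ with minimal free resolution $F_\bullet$. Keeping only the linear entries of the differentials gives a complex $\lin(F_\bullet)$, and
$$\ld_A(M):=\sup\{\,i\mid H_i(\lin(F_\bullet))\ne0\,\}$$
is the {\it linearity defect} of Herzog and Iyengar \cite{HI}. Following \cite{IR}, we call $A$ {\it absolutely Koszul} if $\ld_A(M)<\infty$ for all such $M$. The aim of this paper is to identify these algebras.

There is one standard sufficient condition. The algebra $A$ has the {\it Backelin-Roos property} if some complete intersection maps onto it by a Golod homomorphism. Building on \cite{BR}, Herzog and Iyengar proved that $A$ is then absolutely Koszul. Conca, Iyengar, Nguyen and R\"omer \cite{CINR} observed that every known absolutely Koszul algebra arises in this way, up to a field extension, and left the converse open.

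There are also two necessary conditions. Write the Hilbert series of $A$ as $h_A(t)/(1-t)^{\dim A}$, and let $\Po_M(t)=\sum_i\beta_i(M)t^i$ be the Poincar\'e series of $M$. If $A$ is absolutely Koszul, then $h_A(-t)\Po_M(t)$ is a polynomial \cite[\S1.8]{HI}. Moreover, Yanagawa \cite[Theorems~A and B]{Ya} proved that $A$ is absolutely Koszul exactly when all finitely presented graded $A^!$-modules have finite regularity, and deduced that $A^!$ is then graded coherent.

Our main result shows that, in positive characteristic, each of the two necessary conditions is sufficient and determines the structure of $A^!$. Recall that $A^!$ is the enveloping algebra of the homotopy Lie algebra $\pi(A)$. Following Avramov \cite{Av94}, we say that $A$ is {\it generalized Golod of level $\le s$} if $\pi^{>s}(A)$ is a free graded Lie algebra, and {\it generalized Golod} if this holds for some $s$. Golod rings have level $\le1$, and rings with the Backelin-Roos property have level $\le2$ (see \cite{Av86,Av94}).

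\bigskip

\noindent{\bf Theorem~A.} {\it For a commutative Koszul algebra $A$, consider the following conditions.
\begin{itemize}
\item[(a)] $A$ is absolutely Koszul.
\item[(b)] $A^!$ is graded coherent.
\item[(c)] $h_A(-t)\Po_M(t)$ is a polynomial for every finitely generated graded $A$-module $M$.
\item[(d)] $A$ is generalized Golod.
\item[(e)] $A^!\otimes_KD$ is graded coherent for every division $K$-algebra $D$.
\end{itemize}

{\rm (1)} If $\chara K>0$, then all five conditions are equivalent.

{\rm (2)} Over any field, $(d)\Leftrightarrow(e)\Rightarrow(a)\Leftrightarrow(b)\Rightarrow(c)$.}

\bigskip

The main new implications are $(c)\Rightarrow(d)$ in positive characteristic and $(e)\Rightarrow(d)$. We have not been able to decide whether $(a)\Rightarrow(d)$ holds in characteristic $0$; see Remark~\ref{char0}.

The implication $(d)\Rightarrow(b)$ is known; see \cite[\S1.7]{Av94} and \cite[Proposition~5.17]{IMT}. Iyengar, Maitra and Tribone ask which local rings have a coherent Ext algebra \cite[Question~5.14]{IMT}, and Theorem~A answers this for Koszul algebras of positive characteristic. For finite dimensional algebras, commutative or not, the equivalence $(a)\Leftrightarrow(b)$ appears in Bouhada \cite{Bo}; see also \cite[\S5]{IMT}, and G\'elinas \cite{Ge} for related work on Gorenstein algebras. In arbitrary Krull dimension we obtain it from the next result, which strengthens \cite[Theorem~A (1)]{Ya}. Here $t_i(N)$ is the top degree of $\Tor_i^{A^!}(K,N)$, and $\reg_{A^!}(N)=\sup_i\{t_i(N)-i\}$.

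\bigskip

\noindent{\bf Theorem~B.} {\it Set $n=\dim_KA_1$, $S=\Sym_KA_1$ and $r=\reg_S(A)$. If a finitely generated graded $A^!$-module $N$ satisfies $\beta_i(N)<\infty$ for $i\le r$, then
$$\reg_{A^!}(N)\le n+\max\{\,t_i(N)-i\mid i\le r\,\}<\infty\quad\text{and}\quad\ld_{A^!}(N)<\infty.$$}

The level in Theorem~A cannot be bounded. In particular, the problem of \cite{CINR} has a negative answer.

\bigskip

\noindent{\bf Theorem~C.} {\it Let $K$ be any field and $s\ge1$. There is an absolutely Koszul $K$-algebra $A$ with $A_3=0$ which is generalized Golod, but not of level $\le s$. For $s=2$ there is one with Hilbert series $1+44t+40t^2$. It fails the Backelin-Roos property over every extension field of $K$.}

\bigskip

Theorem~A also yields a numerical obstruction and some permanence properties.

\bigskip

\noindent{\bf Corollary~D.} {\it Let $\chara K>0$, and let $A$ be absolutely Koszul.

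{\rm (1)} Unless $A$ is a complete intersection, $h_A$ has exactly one root in the interval $(-1,0)$, and this root is simple.

{\rm (2)} The algebras $A/(f)$, for a nonzerodivisor $f$ of degree $1$ or $2$, and $A[x]/(x^2)$ are absolutely Koszul. So is $A\otimes_KK'$ for every extension field $K'$.}

\bigskip

Part (1) extends an obstruction to the Backelin-Roos property found in \cite[\S3]{CINR}, where the first two assertions of (2) are listed as unknown. A different test for failure of the absolutely Koszul property is given by Nguyen \cite{Ng}.

Theorem~A rests on a result about graded Lie algebras, proved in \S4. Its model is a theorem of Fisher, Linton and S\'anchez-Peralta \cite{FLS}: if a virtually RFRS group has a coherent rational group algebra, then its $L^2$-Betti numbers vanish in degrees $>1$. They deduce that finitely generated coherent virtually special groups are iterated extensions of a free group by cyclic or finite groups. As in that paper and in Kielak's work \cite{Ki}, we use a Novikov completion. The role of subgroups of finite index is played here by finite dimensional representations of nilpotent quotients. We control these by a valuation argument in the spirit of Cohn \cite{Co} and Lichtman \cite{Li}.

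\section{Koszul Duals and Graded Lie Algebras}
Unadorned tensor products are over $K$. A division $K$-algebra $D$ contains $K$ in its center, and for a graded $K$-algebra $R$ we write $R_D=R\otimes D$, with $D$ in degree $0$. Modules are left modules unless we say otherwise, and graded modules are bounded below.

Let $R$ be connected graded with finite dimensional components. Graded $R_D$-modules have minimal free resolutions, and graded projective modules are free. A module is {\it of type FP} if it has a finite resolution by finitely generated graded free modules. The ring $R_D$ is {\it graded coherent} if its finitely generated graded left ideals are finitely presented. The same then holds for the finitely generated graded submodules of any graded free module. We write $H_N(t)=\sum_i(\dim_DN_i)t^i$ for the Hilbert series. If $N$ is finitely generated and $\pd N<\infty$, then
\begin{equation}\label{euler}
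H_N(t)/H_R(t)=\sum_i(-1)^iH_{\Tor_i^{R_D}(D,N)}(t).
\end{equation}

A {\it graded Lie algebra} $\g=\bigoplus_{i\ge1}\g^i$ is understood as in \cite[\S10.1]{Av98}, with $\dim_K\g^i<\infty$. Thus the bracket obeys the sign rule, and odd elements have squares in $\g$. We write $\g=\g_\ev\oplus\g_\odd$, and $U(\g)$ for the enveloping algebra. By the Poincar\'e-Birkhoff-Witt (PBW) theorem, a basis of $U(\g)$ is given by the ordered monomials in a homogeneous basis of $\g$ in which no odd element is repeated. We use the following consequences freely.
\begin{itemize}
\item $U(\g)$ is left and right free over $U(\h)$ for each graded subalgebra $\h$. If $\h$ is an ideal, then $\Tor^{U(\h)}_i(K,N)\cong\Tor_i^{U(\g)}(U(\g/\h),N)$.
\item If $\dim_K\g<\infty$, then $U(\g)_D$ is a finite free module, on either side, over the noetherian domain $U(\g_\ev)_D$.
\end{itemize}
The Lie algebra $\g$ is free if and only if $U(\g)$ is a free associative algebra, if and only if $\Tor_2^{U(\g)}(K,K)=0$. Freeness therefore passes to graded subalgebras and is unaffected by field extensions. The tensor product of $\ZZ/2$-graded right $U(\g)$-modules is a right module under
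\begin{equation}\label{diag}
(w\otimes v)x=(-1)^{|v||x|}wx\otimes v+w\otimes vx\qquad(x\in\g).
\end{equation}

Now let $A$ be a commutative Koszul algebra and $S=\Sym_KA_1$. We have $A^!=U(\pi(A))$ by \cite[\S10.2]{Av98}, and $H_{A^!}(t)=1/H_A(-t)$. Put
$$B:=U(\pi^{>1}(A)).$$
Then $K\otimes_BA^!$ is the exterior algebra $E=S^!$. The following fact is standard.

\begin{lem}\label{B}
The $B$-module $K$ is of type FP, and $B$ has global dimension $\reg_S(A)$.
\end{lem}

\begin{proof}
We have $\Tor^B_i(K,K)=\Tor_i^{A^!}(E,K)$. The minimal resolution of $K$ over $A^!$ has $i^{\rm th}$ term $A^!\otimes A_i^*$. Tensoring it with $E$ gives the graded dual of the Koszul complex $\bigwedge A_1\otimes A$. Hence $\Tor_i^B(K,K)_{i+j}$ is dual to $\Tor_j^S(K,A)_{i+j}$.
\end{proof}

We need these results of Yanagawa, from \cite[Theorems~A, B and Lemma~2.3]{Ya}.

\begin{thm}[Yanagawa]\label{Y}
Let $A$ be a commutative Koszul algebra.
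\begin{itemize}
\item[(1)] A finitely generated graded $A^!$-module of finite regularity has finite linearity defect.
\item[(2)] $A$ is absolutely Koszul if and only if all finitely presented graded $A^!$-modules have finite regularity. In that case $A^!$ is graded coherent.
\item[(3)] Every graded map $\partial:A^!(-1)^b\to(A^!)^a$ is the Koszul dual complex of a finite dimensional $A$-module $M=M_0\oplus M_1$, and
$$\Po_M(t)=H_{\operatorname{Coker}\partial}(t)+t^{-1}H_{\Ker\partial}(t).$$
\end{itemize}
\end{thm}

\section{Regularity and Coherence}
We keep the notation $A$, $S$, $B$ and $E$ of \S2.

\begin{proof}[Proof of Theorem~B]
Set $T_q=\Tor_q^{A^!}(E,N)=\Tor_q^B(K,N)$. By Lemma~\ref{B}, $T_q=0$ for $q>r$. For $q\le r$, the $E$-module $T_q$ is a subquotient of $E\otimes\Tor_q^{A^!}(K,N)$, so it vanishes in degrees $>t_q(N)+n$. As $E$ is Koszul, $\Tor_p^E(K,T_q)$ vanishes in degrees $>p+t_q(N)+n$. The spectral sequence
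$$\Tor_p^E(K,T_q)\Longrightarrow\Tor_{p+q}^{A^!}(K,N)$$
gives the bound on the regularity. Theorem~\ref{Y} (1) gives the last assertion.
\end{proof}

\begin{cor}\label{ab}
$A$ is absolutely Koszul if and only if $A^!$ is graded coherent.
\end{cor}

\begin{proof}
Over a graded coherent algebra, a finitely presented graded module has finite Betti numbers. Now combine Theorem~B and Theorem~\ref{Y} (2).
\end{proof}

The next lemma is known for $D=K$, and the proof in general is no harder.

\begin{lem}\label{de}
Let $\g$ be a graded Lie algebra such that $\g^{>s}$ is free for some $s$. Then $U(\g)_D$ is graded coherent for every division $K$-algebra $D$.
\end{lem}

\begin{proof}
Put $U=U(\g)$ and $Q=U(\g/\g^{>s})$. A finitely generated graded left ideal $L$ of $U_D$ is free over $U(\g^{>s})_D$, because this ring has graded global dimension $\le1$. So $\Tor_i^{U_D}(Q_D,L)=0$ for $i>0$, and
$$\Tor_1^{U_D}(D,L)\cong\Tor_1^{Q_D}(D,Q_D\otimes_{U_D}L).$$
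The right side is finite dimensional over $D$, since $Q_D$ is noetherian.
\end{proof}

\begin{lem}\label{pole}
Assume condition (c) of Theorem~A. If $L$ is a finitely generated graded submodule of a graded free $B$-module, then $H_L/H_B$ is a rational function with no pole at $t=1$.
\end{lem}

\begin{proof}
We may take the free module $F\supset L$ finitely generated. The $A^!$-module $N=A^!\otimes_B(F/L)$ is finitely presented, and $H_N/H_{A^!}=H_{F/L}/H_B$. Since $1/H_{A^!}=h_A(-t)/(1+t)^{\dim A}$, it suffices to show that $(1+t)h_A(-t)H_N(t)$ is a Laurent polynomial.

For this we may replace $N$ by a shift of $N_{\ge j}$. As $\Tor_2^{A^!}(K,N/N_{\ge j})$ vanishes in degrees $>j+1$, the module $N_{\ge j}$ has a linear presentation for $j\gg0$. So we may assume that $N=\operatorname{Coker}\partial$, with $\partial$ and $M$ as in Theorem~\ref{Y} (3). Then $H_{\Ker\partial}=H_N+(bt-a)H_{A^!}$, whence
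$$(1+t)H_N=t\,\Po_M(t)-(bt-a)H_{A^!}.$$
Multiplying by $h_A(-t)$ turns the right side into a polynomial.
\end{proof}

\section{Coherent Enveloping Algebras}
In this section $\g$ is a graded Lie algebra, $U=U(\g)$, and {\it the $U$-module $K$ is of type FP}. So each $U_D$ has finite graded global dimension. Consider the following condition on a division $K$-algebra $D$.

\medskip

\noindent$(*_D)$ For every finitely generated graded submodule $L$ of a graded free $U_D$-module, $H_L/H_U$ is a rational function with no pole at $t=1$.

\medskip

\noindent By \eqref{euler}, this holds whenever $U_D$ is graded coherent.

\begin{thm}\label{Lie}
Assume one of the following.
\begin{itemize}
\item[(i)] $\chara K>0$ and $(*_K)$ holds.
\item[(ii)] $(*_D)$ holds for every division $K$-algebra $D$.
\end{itemize}
Then $\g^{>s}$ is free for some $s$.
\end{thm}

In case (i) we may, and do, assume that $K$ is algebraically closed. Indeed, a finitely generated graded submodule of a free $U_{\bar K}$-module is defined over a finite extension $K'$ of $K$, and restricting scalars from $K'$ to $K$ multiplies Hilbert series by $[K':K]$. To treat both cases at once, we call a division $K$-algebra {\it admissible} if it equals $K$ in case (i), and without restriction in case (ii).

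Give {\it weight} $2$ to $\g_\ev$ and weight $1$ to $\g_\odd$. Let $\cF_d\subset U_D$ be the $D$-span of the products of total weight $\le d$. Put $P=\Sym_K\g_\ev$. By the PBW theorem, the associated graded ring of $U_D$ is $C_D$, where $C$ is the Clifford algebra over $P$ of the quadratic map
$$q:\g_\odd\too\g_\ev,\qquad q(y)=y^2.$$
Thus $P$ is central in $C$, and $C$ is $P$-free on the ordered squarefree monomials in a basis of $\g_\odd$. In the next two results, a {\it homogeneous} element of $C_D$ is one that is homogeneous for the weight. The first result is a variant of a theorem of Aubry and Lemaire \cite{AL}.

\begin{lem}\label{clifford}
If $0\ne a\in C_D$ is homogeneous, then $C_Da$ contains a nonzero homogeneous element of $P_D$.
\end{lem}

\begin{proof}
Let $Y$ be the part of $\g_\odd$ in degrees $\le j$, and $X$ the part of $\g_\ev$ in degrees $\le2j$. They generate a Clifford subalgebra $C'$ of $C$, which is free of rank $2^e$ over $P'=\Sym_KX$, where $e=\dim Y$. Choose $j$ so that $a\in C'_D$.

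We claim that $C'$, graded by weight, has finite global dimension. To see this we may assume $K=\bar K$. If $q(y)=0$ for some $0\neq y\in Y$, then the component $y'$ of $y$ of top degree has square $0$. Then $U$ is free over $K[y']/(y'^2)$, which contradicts the finiteness of its global dimension. So $q$ has no nontrivial zero on $Y$. We can therefore choose a basis $z_1,\dots,z_m$ of $X$ such that, writing $q=\sum q_iz_i$, the quadrics $q_1,\dots,q_e$ form a regular sequence in $\Sym_KY^*$. The complete intersection which they define is Koszul and artinian, so its Koszul dual has global dimension $e$. This dual maps onto $C'/(z_{e+1},\dots,z_m)$, and both algebras have Hilbert series $(1+t)^e/(1-t^2)^e$. So they are isomorphic. Since $z_{e+1},\dots,z_m$ is a central regular sequence, the claim follows.

As $C'_D$ is noetherian, $C'_D/C'_Da$ is now of type FP. Hence its rank over the Ore domain $P'_D$ is a multiple of $2^e$. The rank is less than $2^e$, because $C'_Da$ is a nonzero submodule of a free $P'_D$-module. So it is $0$, and a nonzero element of $P'_D$ kills the class of $1$. Take a nonzero homogeneous component of that element.
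\end{proof}

\begin{prop}\label{generic}
Let $D$ be admissible, and $L_1,\dots,L_l$ finitely generated $U_D$-modules. There are an admissible $D'$ and a $\ZZ/2$-graded $(D',U_D)$-bimodule $\rho$ with the following properties.
\begin{itemize}
\item[(1)] $\dim_{D'}\rho<\infty$, $\rho_\ev\ne0$, and $\rho\,\g^{>s}=0$ for some $s$.
\item[(2)] For each $L\in\{L_1,\dots,L_l\}$ and each finite dimensional graded right $U$-module $W$,
$$\dim_{D'}\big((W\otimes\rho)\otimes_{U_D}L\big)\ \ge\ \dim_KW\cdot\dim_{D'}(\rho\otimes_{U_D}L).$$
\end{itemize}
\end{prop}

\begin{proof}
{\it Step 1: a division algorithm.} Let $L$ be one of the modules, and write $L=U_D^m/J$. Filter $U_D^m$ coordinatewise, put $J_d=J\cap\cF_d^m$, and let $G\subset C_D^m$ be the associated graded module of $J$. After renumbering the standard basis, let $\{e_1,\dots,e_b\}$ be a maximal subset with
\begin{equation}\label{indep}
G\cap(C_De_1\oplus\cdots\oplus C_De_b)=0.
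\end{equation}
By maximality and Lemma~\ref{clifford}, for each $i>b$ there is $r_i\in J_{w_i}$ whose class in $G_{w_i}$ lies in
$$f_ie_i+C_De_1+\cdots+C_De_b,$$
where $0\ne f_i\in P_D$ is homogeneous of weight $w_i$.

Do this for all of $L_1,\dots,L_l$. Choose $s$ so that all the $f_i$ lie in $P^s_D$, where $P^s$ is the symmetric algebra on the part of $\g_\ev$ in degrees $\le s$. In case (i), let $\Sigma$ be the monoid generated by all the $f_i$. In case (ii), let $\Sigma$ consist of all nonzero homogeneous elements of $P^s_D$.

Given homogeneous $a_{b+1},\dots,a_m\in C_D$, there is $f\in\Sigma$ with $fa_i\in C_Df_i$ for all $i$. In case (i) the product of the $f_i$ will do. In case (ii), expand the $a_i$ in a homogeneous $P^s$-basis of $C$. This basis commutes with $P^s_D$, so it suffices to apply the Ore condition in $P^s_D$ to the finitely many coefficients.

Now let $y\in J_d$, with class $\sum a_ie_i\in G_d$. Choose $f\in\Sigma$, of weight $w$, such that $fa_i=c_if_i$ with $c_i$ homogeneous for all $i>b$. Lift $f$ and $c_i$ to $\tilde f$ and $\tilde c_i$ in the corresponding steps of the filtration. The class of $\tilde fy-\sum_{i>b}\tilde c_ir_i$ in $G_{d+w}$ involves only $e_1,\dots,e_b$, so it vanishes by \eqref{indep}. Thus
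\begin{equation}\label{division}
\tilde fy\in\sum_{i>b}U_Dr_i+J_{d+w-1}.
\end{equation}

{\it Step 2: a dimension formula.} Let $D'$ be a division $K$-algebra with a discrete valuation which is trivial on $K$. Let $\cO$ be its valuation ring, and assume that there is a central uniformizer $\hbar$. Let $\tau$ be a $\ZZ/2$-graded $(D',U_D)$-bimodule with $\dim_{D'}\tau<\infty$. Suppose that $\tau$ has a $\ZZ/2$-graded $\cO$-lattice $\Gamma$ with $\hbar^d\Gamma\cF_d\subset\Gamma$ for all $d$. Then $\Gamma/\hbar\Gamma$ is a right $C_D$-module, on which the class of $a\in\cF_d$ acts by $v\mapsto\hbar^dva$. We call $\tau$ {\it adapted} if $\Gamma$ can be chosen so that each $f\in\Sigma$ acts bijectively on $\Gamma/\hbar\Gamma$. We claim that then
\begin{equation}\label{dimension}
\dim_{D'}(\tau\otimes_{U_D}L)=b\dim_{D'}\tau.
\end{equation}

We have $\tau\otimes_{U_D}L=\tau^m/\tau J$. Put $T=\sum_{i>b}\tau r_i\subset\tau J$. Consider the map $\Gamma^{m-b}\to\Gamma^{m-b}$ which sends $(v_i)_{i>b}$ to the last $m-b$ coordinates of $\sum\hbar^{w_i}v_ir_i$. Modulo $\hbar$ it is diagonal with entries $f_i$, so it is bijective. Therefore $\dim T=(m-b)\dim\tau$.

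It remains to see that $T=\tau J$. The $\cO$-module $\Theta=\sum_d\hbar^d\Gamma J_d$ lies in $\Gamma^m$, so it is finitely generated, and it spans $\tau J$. Take $v\in\Gamma$ and $y\in J_d$, and let $\tilde f$ be as in \eqref{division}. By Nakayama's lemma, $v=\hbar^wv'\tilde f$ for some $v'\in\Gamma$. Hence
$$\hbar^dvy=\hbar^{d+w}v'\tilde fy\in T+\hbar\Theta.$$
By Nakayama's lemma again, $\Theta$ has zero image in $\tau^m/T$. This proves \eqref{dimension}.

If $\tau$ is adapted, then so is $W\otimes\tau$, with lattice $W\otimes\Gamma$. Indeed, after multiplication by $\hbar$ or $\hbar^2$, the first summand in \eqref{diag} vanishes modulo $\hbar$. So the reduction of $W\otimes\Gamma$ is a direct sum of copies of the $C_D$-module $\Gamma/\hbar\Gamma$. Consequently
\begin{equation}\label{dimension2}
\dim_{D'}\big((W\otimes\tau)\otimes_{U_D}L\big)=b\dim_KW\dim_{D'}\tau.
\end{equation}

For the remaining steps, put $Q=U(\g/\g^{>s})$ and $Q^0=U((\g/\g^{>s})_\ev)$, with their weight filtrations.

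{\it Step 3: case (ii).} Let $\tilde Q^0\subset\tilde Q\subset Q_D[\hbar]$ be the Rees rings $\bigoplus_d\hbar^d\cF_d$ of $Q^0_D$ and $Q_D$. The ring $\tilde Q^0$ is a noetherian domain, and $\tilde Q^0/(\hbar)=P^s_D$ is a domain. So the $\hbar$-adic valuation extends to the division ring of fractions $D'$ of $\tilde Q^0$, and $P^s_D$ embeds in the division ring $\cO/(\hbar)$. Put
$$\Gamma=\cO\otimes_{\tilde Q^0}\tilde Q\ \subset\ \rho=D'\otimes_{\tilde Q^0}\tilde Q.$$
The space $\rho$ is a right module over $\tilde Q[\hbar^{-1}]\supset Q_D$, and it satisfies (1). The lattice $\Gamma$ has an $\cO$-basis given by the ordered squarefree odd monomials $\mu$, each multiplied by $\hbar^{{\rm weight}(\mu)}$. On $\Gamma/\hbar\Gamma$, an element $f\in\Sigma$ acts by $\alpha\mu\mapsto(\alpha f)\mu$ for $\alpha\in\cO/(\hbar)$, and this is bijective. So $\rho$ is adapted, and (2) follows from \eqref{dimension} and \eqref{dimension2}.

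{\it Step 4: case (i).} Let $x_1,\dots,x_n$ be a basis of $(\g/\g^{>s})_\ev$ consisting of elements of pure degree, and let $\nu>s$ be a power of $\chara K$. As $\operatorname{ad}(x_i^\nu)=(\operatorname{ad}x_i)^\nu$, each $x_i^\nu$ is central in $Q$. Choose $\xi\in K^n$ at which none of the $f_i$ vanishes. By the PBW theorem,
$$\mathcal Q:=Q[\lambda]/(x_1^\nu-\lambda\xi_1^\nu,\dots,x_n^\nu-\lambda\xi_n^\nu)$$
is a $\ZZ/2$-graded algebra which is free over $K[\lambda]$ of some finite rank $N>0$.

Embed $K[\lambda]$ in $K((\hbar))$ by $\lambda\mapsto\hbar^{-2\nu}$, and put $\tau=K((\hbar))\otimes_{K[\lambda]}\mathcal Q$. Let $\Gamma$ be the $K[[\hbar]]$-span of the images of all the $\hbar^d\cF_d$. It is a subring of $\tau$, and it is a lattice because $(\hbar^2x_i)^\nu=\xi_i^\nu$. The ring $\Gamma/\hbar\Gamma$ is a quotient of $C$ in which the elements $x_i-\xi_i$ are central and nilpotent. Each $f\in\Sigma$ is therefore a unit in it, and $\tau$ is adapted.

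By \eqref{dimension2}, the finitely generated $K[\lambda]$-module $(W\otimes\mathcal Q)\otimes_UL$ has rank $bN\dim W$. So {\it all} of its fibers have dimension $\ge bN\dim W$. For $W=K$, all but finitely many fibers have dimension exactly $bN$. Choose $\lambda_0\in K$ at which this equality holds for each of $L_1,\dots,L_l$. Then $D'=K$ and $\rho=\mathcal Q/(\lambda-\lambda_0)$ satisfy (1) and (2).
\end{proof}

We return to the grading by degree. The next lemma converts inequalities of the above kind into a direct sum decomposition. Put $W_j=U/\bigoplus_{i>j}U_i$.

\begin{lem}\label{split}
Let $u$ be a central variable of degree $2$, and $M$ a finitely generated graded $U_D[u]$-module. Set $\beta=\rank_{D[u]}(K\otimes_UM)$, and assume that
$$\rank_{D[u]}(W_j\otimes_UM)\ge\beta\dim_KW_j\qquad\text{for all $j$}.$$
Then, as a graded $U_D$-module, $M$ is the direct sum of a free module and a finitely generated module.
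\end{lem}

\begin{proof}
Choose homogeneous $m_1,\dots,m_\beta\in M$ which give a basis of $(K\otimes_UM)[u^{-1}]$ over $D[u^{\pm1}]$. They define a graded map $\iota:F\to M$, where $F$ is $U_D[u]$-free of rank $\beta$. Put $\Lambda_j=W_j\otimes D[u^{\pm1}]$. The map
$$\Lambda_j\otimes_{U_D[u]}F\too\Lambda_j\otimes_{U_D[u]}M$$
is surjective, since the augmentation ideal of $W_j$ is nilpotent. Its source is free of rank $\beta\dim W_j$ over $D[u^{\pm1}]$, so by the hypothesis it is bijective.

The inverse maps are compatible as $j$ varies. They give a graded $U_D[u]$-linear map $\theta:M\to\Lambda\otimes_{U_D[u]}F$, where $\Lambda$ is the degreewise inverse limit of the $\Lambda_j$, and $\theta\iota$ is the natural inclusion. An element of $\Lambda$ of degree $d$ is a series $\sum_{i\le d/2}a_iu^i$ with $a_i\in(U_D)_{d-2i}$. Discarding the negative powers of $u$ is a graded left $U_D$-linear retraction $\Lambda\to U_D[u]$. Composing it with $\theta$, we get a graded $U_D$-linear left inverse of $\iota$.

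So $M\cong F\oplus M/\iota F$ over $U_D$, and $F$ is $U_D$-free. Finally, $K\otimes_U(M/\iota F)$ is a finitely generated torsion $D[u]$-module, hence finite dimensional over $D$. By the graded Nakayama lemma, $M/\iota F$ is finitely generated over $U_D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Lie}]
We prove the following statement.

\medskip

{\it If $D$ is admissible, and $L$ is a graded $U_D$-module of type FP which embeds in a graded free module, then $L$ is free over $U(\g^{>s})$ for $s\gg0$.}

\medskip

\noindent Applied to the augmentation ideal of $U$, it shows that $K$ has projective dimension $\le1$ over $U(\g^{>s})$, which is the theorem.

We use induction on $d=\pd L$, for all admissible $D$ simultaneously. The case $d=0$ is clear. Let $d\ge1$, and apply Proposition~\ref{generic} to the syzygies $L_0=L,L_1,\dots,L_{d-1}$ of $L$. We obtain $D'$ and $\rho$. Put
$$V=\bigoplus_{i\ge0}\rho_{\,i\bmod2}\,t^i,$$
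where $x\in\g^j$ acts on the right as $xt^j$. Setting $u=t^2$, we see that $V$ is a graded $(D'[u],U_D)$-bimodule, that it is finite free over $D'[u]$, and that $V/(u-1)V=\rho$.

The space $U\otimes V$ is a finite free left $U_{D'}[u]$-module, and it has a commuting right action of $U_D$ given by \eqref{diag}. The map
$$V\otimes_DU_D\too U\otimes V,\qquad v\otimes a\mapsto(1\otimes v)a$$
is bijective, as one sees by filtering by the degree in $V$. So $U\otimes V$ is right $U_D$-free. Hence the functor
$$\Phi(-):=(U\otimes V)\otimes_{U_D}-$$
is exact and takes graded free $U_D$-modules to graded free $U_{D'}$-modules. It has two further properties.

First, $W_j\otimes_U\Phi(L_i)=(W_j\otimes V)\otimes_{U_D}L_i$. The rank of a finitely generated graded $D'[u]$-module is the dimension of its quotient by $u-1$. So Proposition~\ref{generic} (2) and Lemma~\ref{split} give
\begin{equation}\label{decomp}
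\Phi(L_i)=(\text{a free $U_{D'}$-module})\oplus N_i,
\end{equation}
with $N_i$ finitely generated over $U_{D'}$. By exactness, $N_i$ embeds in a graded free module.

Second, $\Phi(L)=\bigoplus_v(1\otimes v)\otimes L$, where $v$ runs over a homogeneous right $D$-basis of $V$. For $s\gg0$ we have $V\g^{>s}=0$. Each summand is then stable under $U(\g^{>s})$, and is isomorphic to $L$ if $v\in V_0$. Since $V_0\ne0$, we conclude that $L$ is a direct summand of $\Phi(L)$ over $U(\g^{>s})$.

Put $T_j=\Tor_j^{U_D}(V,L)$. These are finitely generated graded $D'[u]$-modules, and $T_j=0$ for $j>d$. Applying $\Phi$ to a free resolution of $L_i$ and using \eqref{decomp}, we get
$$\Tor_k^{U_{D'}}(D',N_i)\cong T_{i+k}\qquad(k\ge1).$$
Suppose that $\dim_{D'}T_j=\infty$ for some $j\ge1$, and take the largest such $j$. By \eqref{euler}, the series $H_{N_{j-1}}/H_U$ differs from $-H_{T_j}$ by a Laurent polynomial. But $T_j$ has positive rank over $D'[u]$, so $H_{T_j}$ has a pole at $t=1$. This contradicts $(*_{D'})$.

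Thus all $T_j$ with $j\ge1$ are finite dimensional, and $N_0$ is of type FP. Moreover, $T_d$ is a submodule of a direct sum of shifts of $V$, so $u$ acts injectively on it. It follows that $T_d=0$, and $\pd N_0<d$. By induction, $N_0$ is free over $U(\g^{>s})$ for $s\gg0$. Then so are $\Phi(L)$ and its direct summand $L$.
\end{proof}

\begin{cor}
Let $\chara K>0$, and let $\g$ be a finitely generated graded Lie algebra such that $U(\g)$ has finite global dimension. Then $U(\g)$ is graded coherent if and only if $\g^{>s}$ is free for some $s$.
\end{cor}

\begin{proof}
If $U(\g)$ is graded coherent, then $K$ is of type FP and Theorem~\ref{Lie} applies. The converse is Lemma~\ref{de}.
\end{proof}

\begin{rem}\label{char0}
Positive characteristic is used only in Step~4 of Proposition~\ref{generic}, to find $\rho$ of finite dimension over $K$. In characteristic $0$, a commutator in an ordinary nilpotent Lie algebra acts nilpotently on every finite dimensional module, so that construction has no analogue. We do not know whether $(*_K)$ alone, or the graded coherence of $U$, implies the conclusion of Theorem~\ref{Lie} in characteristic $0$.
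\end{rem}

\section{Absolutely Koszul Algebras}

\begin{proof}[Proof of Theorem~A]
We have $(a)\Leftrightarrow(b)$ by Corollary~\ref{ab}, $(a)\Rightarrow(c)$ by \cite[\S1.8]{HI}, and $(d)\Rightarrow(e)$ by Lemma~\ref{de}. The implication $(e)\Rightarrow(b)$ is trivial.

By Lemma~\ref{B}, the results of \S4 apply to $\g=\pi^{>1}(A)$ and $U=B$. Assume (e). Since $A^!_D$ is free over $B_D$, each $B_D$ is graded coherent, and Theorem~\ref{Lie} (ii) gives (d). If $\chara K>0$ and (c) holds, then (d) follows from Lemma~\ref{pole} and Theorem~\ref{Lie} (i).
\end{proof}

\begin{proof}[Proof of Corollary~D]
By Theorem~A, $\pi^{>s}(A)$ is free for some $s$.

(1) Let $w(t)$ be the generating series of its free generators, and put $Q=U(\pi(A)/\pi^{>s}(A))$. The PBW theorem gives $H_{A^!}=H_Q/(1-w)$, that is,
$$1-w(t)=h_A(-t)\,H_Q(t)/(1+t)^{\dim A}.$$
The function $H_Q$ has no zeros or poles in the open unit disc, so $w$ converges there. If $A$ is not a complete intersection, then $\pi(A)$ is infinite dimensional \cite[\S7.3]{Av98}, so there are at least two free generators. Thus $w(0)=0$, $w'>0$ on $(0,1)$, and $w(t)>1$ for $t$ near $1$. This proves (1).

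(2) The algebra $A/(f)$ is Koszul \cite{BF}. By the standard change of rings along a nonzerodivisor, $\pi(A/(f))\to\pi(A)$ is bijective in degrees $\ge3$. Similarly, $\pi(A[x]/(x^2))$ agrees with $\pi(A)$ in degrees $\ge3$, and $\pi(A\otimes K')=\pi(A)\otimes K'$. So all three algebras are Koszul and generalized Golod, and Theorem~A applies.
\end{proof}

We turn to Theorem~C, and let $K$ be arbitrary. Take finite dimensional vector spaces $X,Y,Z$ and an injective linear map $\varphi:Z\to X\otimes Y$. Define a commutative graded algebra
$$A(\varphi)=K\oplus(X^*\oplus Y^*)\oplus Z^*,$$
in which $X^*X^*=Y^*Y^*=0$ and the product $X^*\otimes Y^*\to Z^*$ is $\varphi^*$. Every cubic monomial is divisible by a quadratic monomial in $X^*$ or in $Y^*$. So $A=A(\varphi)$ has a quadratic Gr\"obner basis and is Koszul. The minimal resolution of $K$ over $A^!$ is
\begin{equation}\label{res}
0\too A^!\otimes Z\too A^!\otimes(X\oplus Y)\too A^!\too K\too0,
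\end{equation}
where $1\otimes z\mapsto\sum(x_\alpha\otimes y_\alpha+y_\alpha\otimes x_\alpha)$ if $\varphi(z)=\sum x_\alpha\otimes y_\alpha$.

The algebra $R=K\oplus X^*$ is a retract of $A$. Hence the tensor algebra $T=R^!$ on $X$ is a retract of $A^!$, and $\pi(R)$ is a retract of $\pi(A)$. For a right $T$-module $V$, define
$$\varphi_V:V\otimes Z\too V\otimes Y,\qquad v\otimes z\mapsto\sum vx_\alpha\otimes y_\alpha.$$
Put $Q(s)=U(\pi(R)/\pi^{>s}(R))$, and let $\varphi^{\oplus k}:Z^k\to X\otimes Y^k$ be the direct sum of $k$ copies of $\varphi$. The dimension count in part (1) below is like those in the coherence criteria of \cite{Pi} and \cite{JL}.

\begin{lem}\label{examples}
{\rm (1)} If $\varphi_\rho$ is injective for some nonzero finite dimensional right $T$-module $\rho$, then $A(\varphi^{\oplus k})$ is generalized Golod and absolutely Koszul for all $k\ge1$.

{\rm (2)} If $\varphi_{Q(s)}$ is not injective, then $A(\varphi^{\oplus k})$ is not generalized Golod of level $\le s$ for $k\gg0$. If $\Ker\varphi_{Q(s)}$ contains a graded free $Q(s)$-module of rank one, then $k>\dim X$ suffices.
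\end{lem}

\begin{proof}
(1) The hypothesis passes to $\varphi^{\oplus k}$, so let $k=1$ and $A=A(\varphi)$. Make $V=\rho[t]$ a graded right $A^!$-module by letting $x\in X$ act as $xt$ and $Y$ act as $0$. By \eqref{res}, $\Tor_2^{A^!}(V,K)=\Ker\varphi_V=0$, so $\pd V\le1$.

Let $D$ be a division $K$-algebra, and $L$ a finitely generated graded left ideal of $A^!_D$. By \eqref{res}, $L$ has a free resolution $0\to F_1\to F_0\to L\to0$ with $F_0$ of finite rank. Since
$$\Tor_1^{A^!_D}(V\otimes D,L)=\Tor_2^{A^!_D}(V\otimes D,A^!_D/L)=0,$$
the map $F_1\to F_0$ remains injective after tensoring with $V\otimes D$. The spaces $V_i$ with $i\ge0$ all have the same nonzero dimension, so comparing dimensions in large degrees gives $\rank F_1\le\rank F_0$. Thus $A^!_D$ is graded coherent, and Theorem~A (2) applies.

(2) Put $A=A(\varphi^{\oplus k})$, $Q=Q(s)$, $N=\Ker\varphi_Q$ and $Q'=U(\pi(A)/\pi^{>s}(A))$. Then $Q'$ is free over its subalgebra $Q$. Suppose that $\pi^{>s}(A)$ is free. Then $\Tor_2^{A^!}(Q',K)=0$, so the map
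$$Q'\otimes Z^k\too(Q'\otimes X)\oplus(Q'\otimes Y^k)$$
coming from \eqref{res} is injective. Its second component has kernel $Q'\otimes_QN^k$, which therefore embeds in $Q'\otimes X$. The Hilbert series involved converge on $(0,1)$, and we obtain
$$k\,H_N(t)/H_Q(t)\le\dim X\qquad(0<t<1).$$
If $N$ contains a shift of $Q$, letting $t\to1$ gives $k\le\dim X$. In general, let $Q^0$ be the enveloping algebra of the even part of $\pi(R)/\pi^{>s}(R)$, and $e$ the dimension of the odd part. As $N$ is a nonzero submodule of a free module over the domain $Q^0$, it contains a shift of $Q^0$. Since $H_Q/H_{Q^0}\to2^e$ as $t\to1$, we get $k\le2^e\dim X$.
\end{proof}

\begin{ex}\label{explicit}
Let $X$ have basis $x_1,\dots,x_4$, and let $\dim Y=\dim Z=8$. Index a basis of $Z$ by the pairs $(j,i)$ with $1\le j\le4$ and $1\le i\le2$. Define $\varphi$ by requiring that $\varphi_V$ send $(v_{ji})\in V^8$ to the eight elements
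\begin{align*}
&v_{ii}x_j-v_{ji}x_i&&(i=1,2,\ j\ne i),\\
&(v_{12}+v_{21})x_j-v_{j1}x_2-v_{j2}x_1&&(j=3,4).
\end{align*}
In $Q(2)$ the elements $x_i^2$ and $x_1x_2+x_2x_1$ are central. So the vector $v_{ji}=x_jx_i$ lies in $\Ker\varphi_{Q(2)}$. It generates a free module, since $x_1^2$ is a nonzerodivisor.

Next choose a finite extension $K'$ of $K$, and a diagonal $3\times3$ matrix $a$ over $K'$ with distinct nonzero diagonal entries. Let $\sigma$ be the permutation matrix of a $3$-cycle. As $\sigma^{\pm1}$ has zero diagonal, we can let $T$ act on the row space $\rho=(K')^3$ in such a way that
$$x_1=1,\qquad x_2=a,\qquad ax_3-x_3a=\sigma,\qquad ax_4-x_4a=\sigma^{-1}.$$
Suppose that $(v_{ji})\in\Ker\varphi_\rho$. The first six equations give $v_{j1}=v_{11}x_j$ and $v_{j2}=v_{22}x_ja^{-1}$. The last two then read
$$v_{11}(ax_j-x_ja)=v_{22}\,a^{-1}(ax_j-x_ja)a^{-1}\qquad(j=3,4).$$
Hence $v_{11}\sigma a\sigma^{-1}=v_{22}a^{-1}=v_{11}\sigma^{-1}a\sigma$. The diagonal matrix $\sigma a\sigma^{-1}-\sigma^{-1}a\sigma$ is invertible, so all the $v_{ji}$ vanish. Thus $\varphi_\rho$ is injective, and in particular so is $\varphi$.

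By Lemma~\ref{examples}, the algebra $A(\varphi^{\oplus5})$ is absolutely Koszul and generalized Golod, but not of level $\le2$. Its Hilbert series is $1+44t+40t^2$.
\end{ex}

For higher levels we use the description of the noncommutative rank of a linear matrix, for which see \cite[Theorem~1]{FR} and \cite{DM}.

\begin{thm}[\cite{FR,DM}]\label{rank}
Let $\varphi:Z\to X\otimes Y$ be a linear map. Assume that $\dim Y'\ge\dim Z'$ for all subspaces $Z'\subset Z$ and $Y'\subset Y$ with $\varphi(Z')\subset X\otimes Y'$. Then $\varphi_\rho$ is injective for some action of $T$ on $\rho=(K')^m$ by matrices over a finite extension $K'$ of $K$, with $m\ge1$.
\end{thm}

\begin{proof}[Proof of Theorem~C]
The Backelin-Roos property implies level $\le2$, and the level is unchanged by field extensions. So Example~\ref{explicit} proves the assertions for $s=2$.

For general $s$, take $\dim X=3$ and $Q=Q(s)$. For a subspace $H\subset Q_d$, let $J(H)$ be the kernel of the multiplication map $H\otimes X\to Q_{d+1}$. As $Q$ has polynomial growth, there is a $d$ with $Q_d\ne0$ and $\dim Q_{d+1}\le2\dim Q_d$. Then $\dim J(Q_d)\ge\dim Q_d$. Choose a minimal nonzero subspace $H\subset Q_d$ with $\dim J(H)\ge\dim H$.

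Put $Z=H^*$ and $Y=J(H)^*$, and let $\varphi:Z\to X\otimes Y$ correspond to the inclusion $J(H)\subset H\otimes X$. The canonical element of $H\otimes H^*\subset Q\otimes Z$ lies in $\Ker\varphi_Q$, so $\varphi_Q$ is not injective.

Let $0\ne Z'\subset Z$, and let $H'\subsetneq H$ be its annihilator. The smallest $Y'$ with $\varphi(Z')\subset X\otimes Y'$ has annihilator $J(H')$. By the minimality of $H$,
$$\dim Y'=\dim J(H)-\dim J(H')\ge\dim H-\dim H'=\dim Z'.$$
So $\varphi$ is injective and Theorem~\ref{rank} applies. By Lemma~\ref{examples}, $A(\varphi^{\oplus k})$ has the required properties for $k\gg0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} M. Aubry and J.-M. Lemaire, Zero divisors in enveloping algebras of graded Lie algebras, J. Pure Appl. Algebra 38 (1985), 159--166.

\bibitem{Av86} L. L. Avramov, Golod homomorphisms, in: Algebra, algebraic topology and their interactions, Lecture Notes in Math. 1183, Springer, 1986, 59--78.

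\bibitem{Av94} L. L. Avramov, Local rings over which all modules have rational Poincar\'e series, J. Pure Appl. Algebra 91 (1994), 29--48.

\bibitem{Av98} L. L. Avramov, Infinite free resolutions, in: Six lectures on commutative algebra, Progr. Math. 166, Birkh\"auser, 1998, 1--118.

\bibitem{BF} J. Backelin and R. Fr\"oberg, Koszul algebras, Veronese subrings and rings with linear resolutions, Rev. Roumaine Math. Pures Appl. 30 (1985), 85--97.

\bibitem{BR} J. Backelin and J.-E. Roos, When is the double Yoneda Ext-algebra of a local noetherian ring again noetherian?, in: Lecture Notes in Math. 1183, Springer, 1986, 101--119.

\bibitem{Bo} A. M. Bouhada, Koszul duality for finite-dimensional Koszul algebras, arXiv:2609.06768.

\bibitem{Co} P. M. Cohn, On the embedding of rings in skew fields, Proc. London Math. Soc. (3) 11 (1961), 511--530.

\bibitem{CINR} A. Conca, S. B. Iyengar, H. D. Nguyen and T. R\"omer, Absolutely Koszul algebras and the Backelin-Roos property, Acta Math. Vietnam. 40 (2015), 353--374.

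\bibitem{DM} H. Derksen and V. Makam, On non-commutative rank and tensor rank, Linear Multilinear Algebra 66 (2018), 1069--1084.

\bibitem{FLS} S. P. Fisher, M. Linton and P. S\'anchez-Peralta, Coherent RFRS groups, arXiv:2603.16763.

\bibitem{FR} M. Fortin and C. Reutenauer, Commutative/noncommutative rank of linear matrices and subspaces of matrices of low rank, S\'em. Lothar. Combin. 52 (2004), Art. B52f.

\bibitem{Ge} V. G\'elinas, Contributions to the stable derived categories of Gorenstein rings, Ph.D. thesis, 2018, arXiv:2610.32074.

\bibitem{HI} J. Herzog and S. Iyengar, Koszul modules, J. Pure Appl. Algebra 201 (2005), 154--188.

\bibitem{IMT} S. B. Iyengar, S. Maitra and T. Tribone, Unstable elements in cohomology and a question of Lescot, arXiv:2507.23213.

\bibitem{IR} S. B. Iyengar and T. R\"omer, Linearity defects of modules over commutative rings, J. Algebra 322 (2009), 3212--3237.

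\bibitem{JL} A. Jaikin-Zapirain and M. Linton, On the coherence of one-relator groups and their group algebras, Ann. of Math. (2) 201 (2025), 909--959.

\bibitem{Ki} D. Kielak, Residually finite rationally solvable groups and virtual fibring, J. Amer. Math. Soc. 33 (2020), 451--486.

\bibitem{Li} A. I. Lichtman, Valuation methods in division rings, J. Algebra 177 (1995), 870--898.

\bibitem{Ng} H. D. Nguyen, The absolutely Koszul property of Veronese subrings and Segre products, arXiv:1704.01654.

\bibitem{Pi} D. Piontkovski, Coherent algebras and noncommutative projective lines, J. Algebra 319 (2008), 3280--3290.

\bibitem{Ya} K. Yanagawa, Linearity defect and regularity over a Koszul algebra, Math. Scand. 104 (2009), 205--220; arXiv:0707.1134.

\end{thebibliography}

\end{document}
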